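# List-Decodable Covariance Estimation by Splitting and Trimming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ivkov and Kothari on list-decodable covariance estimation. The input is a sample of $n\ge d^{\mathrm{poly}(1/\alpha)}$ points from an unknown Gaussian on $\mathbb R^d$, all but $\alpha n$ of which have been replaced by an adversary. In time $n^{\mathrm{poly}(1/\alpha)}$, the algorithm returns a list of dimension-independent size that contains a Gaussian within total variation distance $1-\exp(-\mathrm{poly}(1/\alpha))$ of the unknown one. The proof allows singular covariances and extends to certifiably anti-concentrated distributions.

The algorithm alternates two operations. It splits the data at a random threshold, as in the proof of Cheeger's inequality, and it trims the data along a direction in which the inliers have small variance. That direction comes from a single semidefinite program, which carries no anti-concentration or hypercontractivity constraints. An optional final step reduces the list for Gaussians from size $2^{\mathrm{poly}(1/\alpha)}$ to the optimal $O(1/\alpha)$.

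## 1 Introduction

How much can be learned about the shape of a distribution when most of the sample is adversarial? A single answer is impossible, because the outliers may imitate other distributions. List-decodable learning [BBV08, CSV17] asks instead for a short list of answers, one of which is accurate.

Ivkov and Kothari [IK22] gave the first polynomial time algorithm that does this for the mean and covariance of an arbitrary Gaussian in total variation distance. Their proof uses four sum-of-squares algorithms: coarse spectral recovery, subgaussian restriction, Frobenius recovery, and the mean estimator of [KS17]. The first searches for an entire clean sample, its covariance and a square root of that covariance, subject to anti-concentration and hypercontractivity constraints. Its analysis bootstraps a spectral bound through a Frobenius bound inside the proof system.

**This Work.** We replace these four algorithms by an elementary splitting rule and one program that searches only for a direction and a set of points with small projection on it. Our estimates are empirical moments of subsets of the input. The proof uses no result of [IK22]. It quotes only the ellipsoid method, lattice basis reduction (for rounded inputs), and a standard inequality between total variation and KL divergence.

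### 1.1 Our Results

**Definition 1.1 (Strong contamination).** A list $y_1,\dots,y_n$ is a *$(1-\alpha)$-corrupted sample* from $D$ if an adversary produced it from i.i.d. draws $x_1,\dots,x_n\sim D$, after seeing them, keeping $y_i=x_i$ for at least $\alpha n$ indices.

**Definition 1.2 (Parameter distance).** A matrix $\hat\Sigma$ is *$\Delta$-close* to $\Sigma_*$ if
$$\Delta^{-1}\Sigma_*\preceq\hat\Sigma\preceq\Delta\Sigma_*\qquad\text{and}\qquad\|\Sigma_*^{\dagger/2}(\hat\Sigma-\Sigma_*)\Sigma_*^{\dagger/2}\|_F\le\Delta .$$
The pair $(\hat\mu,\hat\Sigma)$ is *$\Delta$-close* to $(\mu_*,\Sigma_*)$ if also $(\hat\mu-\mu_*)(\hat\mu-\mu_*)^\top\preceq\Delta\Sigma_*$.

Our first statement is Theorem 1.4 of [IK22], with explicit exponents.

**Theorem 1.3 (Gaussians).** There is an algorithm that takes a $(1-\alpha)$-corrupted sample of size $n\ge(d+1)^{O(1/\alpha^4)}$ from any $\mathcal N(\mu_*,\Sigma_*)$ on $\mathbb R^d$, runs in time $n^{\mathrm{poly}(1/\alpha)}$, and outputs $2^{\mathrm{poly}(1/\alpha)}$ pairs. With probability at least $0.99$, one pair $(\hat\mu,\hat\Sigma)$ is $O(\alpha^{-39})$-close to $(\mu_*,\Sigma_*)$ and satisfies
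$$d_{\mathsf{TV}}\big(\mathcal N(\hat\mu,\hat\Sigma),\mathcal N(\mu_*,\Sigma_*)\big)\le1-\exp(-\mathrm{poly}(1/\alpha)).$$

As in [IK22], the algorithm runs in the word RAM model on samples rounded to $\mathrm{poly}(Bd)$ bits, when the unknown parameters have $B$-bit rational entries. The running time is then also polynomial in $B$. We treat rounding in Appendix B and assume exact data elsewhere.

**Beyond Gaussians.** Write $p\le_{\rm sos}p'$ if $p'-p$ is a sum of squares of polynomials.

**Definition 1.4 (Certifiable anti-concentration).** Let $s\ge2$ be even. Let $x$ be a random vector and put $z(v)=\mathbb E\langle x,v\rangle^2$. We call $x$ *$(s,\kappa,\gamma)$-anti-concentrated* if there is a polynomial $q(x,v)$, of degree at most $s$ in $x$ and homogeneous of degree $s$ in $v$, such that, as polynomials in $v$,
$$z^s\le_{\rm sos}q(x,v)^2+\kappa\langle x,v\rangle^2z^{s-1}\ \text{ for each }x,\qquad\quad\mathbb E\,q(x,v)^2\le_{\rm sos}\gamma z^s .$$

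The following covers the general theorem of [IK22] (Theorems 1.6 and 8.6 there).

**Theorem 1.5 (Main Theorem).** Let $\kappa\ge1$. Let $D$ have mean $\mu_*$, covariance $\Sigma_*$ and finite moments of order $2s$, and let $x,x'\sim D$ be independent. Suppose that for all symmetric $Q$,
$$\mathrm{Var}\big[(x-\mu_*)^\top Q(x-\mu_*)\big]\le\kappa\|\Sigma_*^{1/2}Q\Sigma_*^{1/2}\|_F^2,\tag{1.1}$$
and that one of the following holds:

- **(a)** $\mu_*=0$ and $x$ is $(s,\kappa,\alpha^2/2)$-anti-concentrated;
- **(b)** $(1,x)$ is $(s,\kappa,\alpha^2/2)$-anti-concentrated;
- **(c)** $x-x'$ is $(s,\kappa,\alpha^4/2)$-anti-concentrated.

Given a $(1-\alpha)$-corrupted sample of size $n\ge(d+1)^{O(s)}/\alpha$, an algorithm running in time $2^{\mathrm{poly}(s\kappa/\alpha)}n^{O(s\log(2\kappa/\alpha))}$ outputs $2^{\mathrm{poly}(s\kappa/\alpha)}$ pairs. With probability at least $0.99$, one of them is $\Delta$-close to $(\mu_*,\Sigma_*)$, where $\Delta=\mathrm{poly}(\kappa/\alpha)$. In cases (a) and (b), $\Delta=O(\kappa^6/\alpha^{15})$.

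**Remark 1.6 (Relation to the statement in [IK22]).**

1. Inequality (1.1) is the lowest-order case of hypercontractivity, in the form that [IK22] imposes and uses (their constraint $\mathcal A_5$). The higher-order cases give finite moments. We need no certificate for any of them.
2. Their $(C,\delta)$-anti-concentration is defined for mean-zero distributions, and gives Definition 1.4 with $\kappa=\delta^{-2}$ and $\gamma=C\delta$. Their choice $\delta=\alpha^3/2C$ therefore falls under (a). For an unknown mean, their proof uses a certificate for $x-x'$ with $\gamma\le\alpha^6/16$, which falls under (c).
3. With an unknown mean, a certificate for $x-\mu_*$ alone cannot suffice. On the line, it holds for a symmetric distribution on four atoms placed where $q$ is small. For $\alpha<1/4$ the adversary can move every point to one atom and hide the scale.
4. Their Theorem 8.6 writes the spectral bound with $\Sigma_*\preceq\hat\Sigma$, which we get by rescaling. The Frobenius bound must refer to the unscaled estimate. Indeed, for $\alpha\le1/2$, every $\mathcal N(0,I+vv^\top)$ with $\|v\|=1$ can be corrupted into $\mathcal N(0,I)$. A matrix within Frobenius distance $\Delta$ of $I$ dominates $I+vv^\top$ for at most a $\Delta/\sqrt d$ fraction of $v$.

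Ivkov and Kothari suggest that a list of size $O(1/\alpha)$ should be attainable. Section 8 confirms this. The proofs of the theorems above do not depend on it.

**Theorem 1.7 (Short lists).** At a polynomial cost in $\Delta$, the list size can be made $O(1/\alpha)$ in Theorem 1.3 and in cases (a) and (b) of Theorem 1.5. In case (c) it can be made $O(1/\alpha^3)$.

### 1.2 Comparison with Related Work

**The original proof.** We know of no proof of Theorem 1.3 besides [IK22], and we keep its outer structure: put the current set in isotropic position, branch over guesses, and discard a constant fraction of the points using the Paley–Zygmund argument. Certifiable anti-concentration, spreading a pseudo-distribution by minimizing a norm, and rounding by conditioning come from [KKK19, RY20]. Reducing error by repeated conditioning appears in [BK21, IK22].

**Multi-filters.** Diakonikolas, Kane, Lee, Pensia and Pittas [DKLPP23] list-decode covariances without sum-of-squares, building on the multi-filter of [DKS18]. Their guarantee gives no lower bound on $\Sigma_*$ in terms of the estimate, and so no bound in total variation. The test we call tameness, and its use for Frobenius error, are theirs. Their algorithm responds to a failed test with a case analysis between filtering and dividing. We use one random threshold, whose distribution is borrowed from the randomized proof of Cheeger's inequality (see [Tre]).

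**Searching for a direction.** A program over indicators and a direction is used in [BKRTV24] to certify anti-concentration and to separate two-component mixtures. The clustering algorithm of [ABBKS24] also handles Frobenius separation first and then looks for a separating direction. Neither result allows a majority of outliers in covariance estimation. Section 8 adapts the list reduction for means in [DKS18, Proposition B.1].

## 2 Technical Overview

Appending a coordinate equal to $1$ to each point turns the mean and covariance into one second moment matrix $M$. We maintain a set $T$ that contains most of the inliers, and work in coordinates where $T$ has second moment $I$. Anti-concentration gives $M\preceq\mathrm{poly}(1/\alpha)I$ at once. Two things can still prevent $I$ from being a good estimate.

**A quadratic form varies too much on $T$.** Such a form varies much less on the inliers. We split $T$ at a random threshold and recurse on both parts. On the correct side, the expected number of inliers lost is a tiny fraction of the expected number of points lost (Section 4). Since at most $n$ points can be lost, the number of splits does not matter. If no such form exists, we call $T$ *tame*, and $\|M-I\|_F$ is bounded.

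**The inliers are thin in some direction.** We then find a positive semidefinite $V$ of trace $1$ with $\langle V,M\rangle$ tiny (Section 5), and delete the points with $y^\top Vy>1/2$. This removes almost no inliers. Tameness guarantees that it removes a $\mathrm{poly}(\alpha)$ fraction of all points, so it happens only $\mathrm{poly}(1/\alpha)$ times.

Tameness thus does the work of both subgaussian restriction and Frobenius recovery. The semidefinite program never has to estimate a covariance, so its analysis needs a certificate only for the true inliers.

## 3 Preliminaries

We use the following inequality several times. For reals $f_i,a,b$ and index sets $A,A'$,
$$|A\cap A'|\,(a-b)^2\le2\sum_{i\in A}(f_i-a)^2+2\sum_{i\in A'}(f_i-b)^2 .\tag{3.1}$$

### 3.1 Sum-of-Squares Preliminaries

A *pseudo-expectation* of degree $\ell$ is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $\ell$, with $\tilde{\mathbb E}1=1$ and $\tilde{\mathbb E}p^2\ge0$. It *satisfies* $g\ge0$ if $\tilde{\mathbb E}[gp^2]\ge0$, and $g=0$ if $\tilde{\mathbb E}[gp]=0$, for all $p$ that the degree allows. These conditions define a semidefinite program.

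**Fact 3.1.** If $F$ is a binary form that is nonnegative on $[0,\infty)^2$ and $a,b$ are sums of squares, then $F(a,b)$ is a sum of squares.

*Proof.* Zeros of $F$ in the open quadrant have even multiplicity. Hence $F$ is a product of linear forms with nonnegative coefficients and positive semidefinite quadratic forms. ∎

**Fact 3.2.** If $a$ is a sum of squares and $\deg a^{k+1}\le\ell$, then $\tilde{\mathbb E}a^{k+1}\ge\tilde{\mathbb E}a\cdot\tilde{\mathbb E}a^k$. In particular, $\tilde{\mathbb E}a^{k+1}\ge(\tilde{\mathbb E}a)^{k+1}$.

*Proof.* With $\bar a=\tilde{\mathbb E}a\ge0$, the polynomial $(a-\bar a)(a^k-\bar a^k)$ is a sum of squares by Fact 3.1. Apply $\tilde{\mathbb E}$. ∎

### 3.2 Good Sets

Fix points $y_1,\dots,y_n$ and a matrix $M\succeq0$, and put $z(v)=v^\top Mv$.

**Definition 3.3 (Good set).** A set $G\subseteq[n]$ with $|G|\ge\alpha n$ is *$(\alpha,s,\kappa)$-good* for $M$ if:

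- **(G1)** $\frac1n\sum_{i\in G}y_iy_i^\top\preceq2M$.
- **(G2)** $\frac1n\sum_{i\in G}(y_i^\top Qy_i-\langle Q,M\rangle)^2\le\kappa\|M^{1/2}QM^{1/2}\|_F^2$ for all symmetric $Q$.
- **(G3)** There are sums of squares $h_i(v)$, homogeneous of degree $2s$, with
$$z^s\le_{\rm sos}h_i+\kappa\langle y_i,v\rangle^2z^{s-1}\quad(i\in G),\qquad\quad\frac1n\sum_{i\in G}h_i\le_{\rm sos}0.6\,\alpha^2z^s .$$

Goodness is preserved when $y_i\mapsto Ay_i$ and $M\mapsto AMA^\top$, for any linear map $A$. In Sections 4–6 and 8, $G$ is a good set unknown to the algorithm, $\kappa\ge1$, and
$$K=\frac{10\kappa}{\alpha^2},\qquad\varepsilon=10^{-5}\alpha,\qquad R=\frac{\kappa K^2}{\varepsilon^2},\qquad N=\Big\lceil\frac{10R}{\alpha^2}\Big\rceil,\qquad\eta=\frac{\varepsilon\alpha^2}{\kappa N}.$$

For $T\subseteq[n]$, let $M_T=\frac1{|T|}\sum_{i\in T}y_iy_i^\top$. To work in the *isotropic coordinates* of $T$ is to apply a linear map onto $\mathbb R^{\operatorname{rank}M_T}$ that sends $M_T$ to $I$. Call $T$ *live* if $|G\cap T|\ge0.95\,\alpha n$.

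**Lemma 3.4 (Upper bound).** If $|G\cap T|\ge0.7\,\alpha^2n$, and in particular if $T$ is live, then $M\preceq KM_T$.

*Proof.* Sum (G3) over $G\cap T$ and evaluate at a real vector $v$. This gives $0.7\alpha^2z^s\le0.6\alpha^2z^s+\kappa z^{s-1}v^\top M_Tv$. ∎

So for live $T$, the range of $M$ lies in that of $M_T$, and isotropic coordinates lose nothing about $M$. Singular $M$ will need no separate treatment.

## 4 Splitting at a Random Threshold

**Algorithm 4.1 (Split).**

> **Given:** reals $(f_i)_{i\in T}$, not all equal.
>
> **Operation:** Shift the values so that $0$ is a median. Draw $\theta\in[\min f,\max f]$ with density proportional to $|\theta|$.
>
> **Output:** the two nonempty sets $\{i:f_i<\theta\}$ and $\{i:f_i>\theta\}$.

**Lemma 4.2 (Splits rarely lose inliers).** Let $\bar f$ be the mean of $f$ on $T$. Suppose that $m\in\mathbb R$ satisfies
$$\sum_{i\in G\cap T}(f_i-m)^2\le\varepsilon^2\sum_{i\in T}(f_i-\bar f)^2 .$$
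Let $T'$ be the part on the same side of the threshold as $m$. Then $\mathbb E|G\cap(T\setminus T')|\le3\varepsilon\,\mathbb E|T\setminus T'|$.

*Proof.* Assume that $0$ is a median. Assume also that $m\in[\min f,\max f]$, since moving $m$ to the nearest point of this interval preserves both the hypothesis and $T'$. Put $\psi(x)=x|x|$ and $S=\sum_Tf_i^2\ge\sum_T(f_i-\bar f)^2$.

Point $i$ is lost when $\theta$ falls between $f_i$ and $m$. This has probability proportional to $|\psi(f_i)-\psi(m)|$. A median minimizes the sum of absolute deviations, and $0$ is a median of the $\psi(f_i)$, so
$$\sum_{T}|\psi(f_i)-\psi(m)|\ge\sum_T|\psi(f_i)|=S .$$
On the other hand, $|\psi(f_i)-\psi(m)|\le|f_i-m|(|f_i|+|m|)\le2|f_i||f_i-m|+(f_i-m)^2$. By Cauchy–Schwarz, the sum over $G\cap T$ is at most $2\varepsilon S+\varepsilon^2S\le3\varepsilon S$. ∎

## 5 Finding a Thin Direction

Put $c=20\kappa\eta/\alpha^2$ and $t=\lceil8s\ln(K/c)\rceil$.

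**Theorem 5.1 (Thin directions).** Let $T$ be live, and work in its isotropic coordinates. Suppose that $z(v_*)\le\eta$ for some unit vector $v_*$. Then, with probability at least $\frac12(0.8\alpha^2)^t$, the output of Algorithm 5.2 satisfies $\langle V,M\rangle\le4c$.

**Algorithm 5.2 (Thin direction).**

> **Given:** a set $T$ in isotropic coordinates.
>
> **Operation:**
> 1. Among pseudo-expectations of degree $2(s+t)$ in $v$ and $(w_i)_{i\in T}$ that satisfy
> $$\|v\|^2=1,\qquad w_i^2\le1\ \ (i\in T),\qquad\frac1n\sum_{i\in T}w_i^2\langle y_i,v\rangle^2\le2\eta,$$
> find one that minimizes $\sum_{i\in T}(\tilde{\mathbb E}w_i^2-2\alpha)^2$.
> 2. Draw $S\in T^t$ with probability proportional to $\tilde{\mathbb E}w_S^2$, where $w_S=\prod_{j\le t}w_{S_j}$. If all these weights vanish, output nothing.
>
> **Output:** $V=\tilde{\mathbb E}[w_S^2\,vv^\top]/\tilde{\mathbb E}[w_S^2]$, which is positive semidefinite with trace $1$.

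The analysis follows the polynomial $a=\frac1n\sum_{i\in G\cap T}w_i^2$, which measures overlap with the inliers. Both lemmas below assume the hypotheses of Theorem 5.1.

**Lemma 5.3 (Overlap).** $\tilde{\mathbb E}a\ge0.9\,\alpha^2$.

*Proof.* Let $g$ be the indicator vector of $G\cap T$. By (G1), the point $(v,w)=(v_*,g)$ satisfies the constraints. So $u=(\tilde{\mathbb E}w_i^2)_{i\in T}$ is the projection of $2\alpha\mathbf 1$ onto a convex set containing $g$, and $\langle u-2\alpha\mathbf 1,g-u\rangle\ge0$. Therefore
$$n\,\tilde{\mathbb E}a=\langle u,g\rangle\ge2\alpha|G\cap T|+\sum_{i\in T}(u_i^2-2\alpha u_i)\ge1.9\alpha^2n-\alpha^2n .\qquad∎$$

From here on we use only $\tilde{\mathbb E}a\ge0.8\alpha^2$, which leaves room for an approximate minimizer.

**Lemma 5.4 (Conditioning shrinks the variance).** $\tilde{\mathbb E}[a^tz]\le2c\,\tilde{\mathbb E}[a^t]$.

*Proof.* Let $\rho_k=\tilde{\mathbb E}[a^kz^s]/\tilde{\mathbb E}[a^k]$. Lemma 3.4 gives $z\le_{\rm sos}K\|v\|^2$, so $\rho_0\le K^s$.

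Fix $k<t$. Multiply the first inequality of (G3) by $a^kw_i^2/n$, sum over $G\cap T$, and apply $\tilde{\mathbb E}$. Bound the terms containing $h_i$ by using $w_i^2\le1$ and the second inequality of (G3). Bound the other terms by the last constraint of the program. Since $2\kappa\eta=0.1\alpha^2c$, this gives
$$\tilde{\mathbb E}[a^{k+1}z^s]\le\alpha^2\,\tilde{\mathbb E}\big[a^k(0.6z^s+0.1cz^{s-1})\big]\le\alpha^2\,\tilde{\mathbb E}\big[a^k(0.7z^s+0.1c^s)\big].$$
The second step uses $cz^{s-1}\le_{\rm sos}z^s+c^s$, from Fact 3.1.

By Fact 3.2, $\tilde{\mathbb E}a^{k+1}\ge0.8\alpha^2\,\tilde{\mathbb E}a^k>0$. Dividing, we get
$$\rho_{k+1}\le\tfrac78\rho_k+\tfrac18c^s,\qquad\text{and so}\qquad\rho_t\le(7/8)^tK^s+c^s\le2c^s .$$
Finally, $p\mapsto\tilde{\mathbb E}[a^tp]/\tilde{\mathbb E}[a^t]$ is a pseudo-expectation of degree $2s$. By Fact 3.2, its value on $z$ is at most $\rho_t^{1/s}\le2c$. ∎

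*Proof of Theorem 5.1.* The weights $\tilde{\mathbb E}w_S^2$ are at most $1$, so they total at most $n^t$. Those with $S\in(G\cap T)^t$ total $n^t\,\tilde{\mathbb E}a^t\ge n^t(0.8\alpha^2)^t$. Hence $S\in(G\cap T)^t$ with probability at least $(0.8\alpha^2)^t$. Given this event, the expectation of $\langle V,M\rangle$ is $\tilde{\mathbb E}[a^tz]/\tilde{\mathbb E}[a^t]\le2c$. Apply Markov's inequality. ∎

## 6 List-Decodable Second Moment Estimation

**Theorem 6.1.** Algorithm 6.2 runs in time $2^{\mathrm{poly}(s\kappa/\alpha)}(nd)^{O(t)}$ and lists $2^{\mathrm{poly}(s\kappa/\alpha)}$ matrices. If $G$ is $(\alpha,s,\kappa)$-good for $M$, then with probability at least $0.998$ it lists $M_T$ for a live set $T$ in whose isotropic coordinates
$$\eta I\preceq M\preceq KI\qquad\text{and}\qquad\|M-I\|_F^2\le5R/\alpha .\tag{6.1}$$
In particular, $M_T$ is $O(\kappa^6/\alpha^{15})$-close to $M$.

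Call $T$ *tame* if, in its isotropic coordinates, every symmetric $Q$ satisfies
$$\sum_{i\in T}(y_i^\top Qy_i-\operatorname{tr}Q)^2\le Rn\|Q\|_F^2 .\tag{6.2}$$
Testing this is an eigenvalue computation. Let $L=\lceil2(0.8\alpha^2)^{-t}\ln(1000N)\rceil$.

**Algorithm 6.2 (Decode).**

> **Given:** $T\subseteq[n]$, initially $[n]$.
>
> **Operation:**
> 1. If $|T|<0.95\alpha n$, stop. Otherwise pass to the isotropic coordinates of $T$.
> 2. **Split.** If some $Q$ violates (6.2), run Algorithm 4.1 on $f_i=y_i^\top Qy_i$ and recurse on both parts.
> 3. **Trim.** Otherwise add $M_T$, in the original coordinates, to the list. If $M_T\ne0$, run Algorithm 5.2 independently $L$ times. For each output $V$, recurse on $T_V=\{i\in T:y_i^\top Vy_i\le1/2\}$.

**Lemma 6.3 (Trimming).** Every trim in Step 3 removes at least $n/N$ points, and at most $4n\langle V,M\rangle$ of them lie in $G$.

*Proof.* The values $f_i=y_i^\top Vy_i\ge0$ have mean $1$ on $T$, so the removed ones sum to at least $|T|/2$. Since $\|V\|_F\le1$, tameness gives $\sum_Tf_i^2\le Rn+|T|\le2Rn$. By Cauchy–Schwarz, the number of removed points is at least $|T|^2/(8Rn)\ge n/N$. The second claim follows from $\sum_Gf_i\le2n\langle V,M\rangle$, which holds by (G1). ∎

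*Proof of Theorem 6.1.*

**List size and running time.** Splits partition a set. So from any call, splits alone lead to at most $2n$ calls, of which at most $2/\alpha$ reach Step 3. By Lemma 6.3, every branch reaches Step 3 at most $N$ times. The list therefore has size at most $(2L/\alpha)^N$, and the time bound follows.

**Correctness.** We follow one branch, starting from $[n]$, and declare failure if its set ceases to be live. At a live set $T$ we have $M\preceq KI$ by Lemma 3.4. There are three cases.

- *$T$ is not tame.* Let $Q$ be the violating matrix and put $m=\langle Q,M\rangle$. By (G2),
$$\sum_{G\cap T}(f_i-m)^2\le\kappa K^2n\|Q\|_F^2=\varepsilon^2Rn\|Q\|_F^2\le\varepsilon^2\sum_T(f_i-\bar f)^2 .$$
So Lemma 4.2 applies. We follow the part on the side of $m$.
- *$T$ is tame and $M\not\succeq\eta I$.* By Theorem 5.1, except with probability $1/(1000N)$, some output $V$ has $\langle V,M\rangle\le4c$. We follow that $T_V$, and declare failure if there is none.
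- *$T$ is tame and $M\succeq\eta I$.* We stop with success.

The sets shrink strictly, so the branch ends. The probability of failing in the second case is at most $0.001$ in total.

The trims on the branch lose at most $N\cdot16cn=320\varepsilon n<0.01\alpha n$ points of $G$. For the splits, sum Lemma 4.2 along the branch, conditioning on the past at each step. At most $n$ points are discarded altogether, so the splits lose at most $3\varepsilon n$ points of $G$ in expectation. By Markov's inequality, they lose more than $0.04\alpha n$ with probability below $0.001$. If they do not, the set stays live. So the branch succeeds with probability at least $0.998$.

**Accuracy.** At success, $\eta I\preceq M\preceq KI$. For $\|Q\|_F=1$, apply (3.1) to $f_i=y_i^\top Qy_i$ on the sets $G$ and $T$. By (G2) and (6.2),
$$0.95\alpha n\,\langle Q,M-I\rangle^2\le2\kappa K^2n+2Rn\le4Rn .$$
This proves (6.1). Consequently $\|M^{-1/2}(I-M)M^{-1/2}\|_F\le\eta^{-1}\sqrt{5R/\alpha}$. Since $R=O(\kappa^3/\alpha^6)$ and $1/\eta=O(\kappa^4/\alpha^{11})$, the last claim follows. ∎

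## 7 List-Decodable Mean and Covariance Estimation

### 7.1 Samples Contain Good Sets

All three conditions of Definition 3.3 follow from one upper bound.

**Lemma 7.1 (Sampling).** Let $r=\binom{d+s}{s}$ and $n\ge10^{12}r^2/\alpha$. With probability at least $0.998$, every $(1-\alpha)$-corruption of the sample has a set $G$ of at least $0.99\alpha n$ uncorrupted indices such that
$$\frac1n\sum_{i\in G}f(y_i)^2\le1.01\,\mathbb E_Df^2\qquad\text{for all polynomials }f\text{ of degree at most }s.\tag{7.1}$$

*Proof.* Let $\phi(x)$ be the vector of values of an $L^2(D)$-orthonormal basis for these polynomials, so that $\mathbb E\|\phi\|^2\le r$. Discard $i$ if $\|\phi(x_i)\|^2>\tau:=10^5r/\alpha$. By Markov's inequality, applied twice, more than $0.01\alpha n$ indices are discarded with probability at most $0.001$.

The matrix $A=\frac1n\sum_{i\text{ kept}}\phi(x_i)\phi(x_i)^\top$ has $\mathbb EA\preceq I$ and $\mathbb E\|A-\mathbb EA\|_F^2\le\tau r/n\le10^{-7}$. So $A\preceq1.01I$ except with probability $0.001$. Let $G$ consist of the indices that are both kept and uncorrupted. ∎

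In cases (a), (b) and (c) of Theorem 1.5, let $\tilde x$ denote $x$, $(1,x)$ and $x-x'$, respectively, and let $M=\mathbb E\tilde x\tilde x^\top$. The corresponding *derived inputs* are the points $y_i$, the points $(1,y_i)$, and all $n^2$ differences $y_i-y_j$.

**Lemma 7.2.** If (7.1) holds, the derived input has a $(\beta,s,10\kappa)$-good set for $M$. Here $\beta=0.99\alpha$ in cases (a) and (b), and $\beta=(0.99\alpha)^2$ in case (c).

*Proof.* Take $G$ in cases (a) and (b), and $G\times G$ in case (c). Applying (7.1) once or twice shows that it holds for the derived input and polynomials in $\tilde x$, with constant $1.03$. Linear $f$ give (G1).

For (G2), take $f=\tilde x^\top Q\tilde x-\langle Q,M\rangle$. It suffices to show that $\mathrm{Var}[\tilde x^\top Q\tilde x]\le6\kappa\|M^{1/2}QM^{1/2}\|_F^2$. This inequality is preserved by linear maps, so assume $\mu_*=0$ and $\Sigma_*=I$.

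- In case (a), it follows from (1.1).
- In case (b), the form is a constant plus $2\langle b,x\rangle+x^\top Q'x$, where $2\|b\|^2+\|Q'\|_F^2\le\|Q\|_F^2$. Its variance is at most $8\|b\|^2+2\kappa\|Q'\|_F^2$.
- In case (c), $M=2I$. The terms $x^\top Qx$, $x'^\top Qx'$ and $-2x^\top Qx'$ are uncorrelated, so the variance is at most $(2\kappa+4)\|Q\|_F^2$.

For (G3), let $h_i=q(\cdot,v)^2$, evaluated at the $i$-th derived point. Subtract the normalized sum of the $h_i$ from $1.03\,\mathbb E\,q(\tilde x,v)^2$. By (7.1), the difference is a positive semidefinite quadratic form in the degree-$s$ monomials of $v$, and hence a sum of squares. Finally, $1.03\gamma\le0.55\beta^2$ for the value of $\gamma$ assumed in each case. ∎

### 7.2 Proof of Main Theorem

*Proof of Theorem 1.5.* Run Algorithm 6.2 on the derived input, with the parameters of Lemma 7.2. With probability at least $0.996$, some listed $M_T$ is $\Delta$-close to $M$, where $\Delta=O(\kappa^6/\beta^{15})$.

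**Case (a).** Output $(0,M_T)$ for each listed matrix.

**Case (b).** Output the empirical mean $\hat\mu$ and covariance $\hat\Sigma$ of each listed set. For the successful set, $M_T$ and $M$ have the same range, so its points lie in $\mu_*+\operatorname{range}\Sigma_*$. Choose coordinates on this affine space with $\mu_*=0$ and $\Sigma_*=I$. Then
$$M=I,\qquad M_T=\begin{pmatrix}1&\hat\mu^\top\\ \hat\mu&\hat\Sigma+\hat\mu\hat\mu^\top\end{pmatrix}.$$
The lower right block gives $\|\hat\mu\|^2\le\Delta$, $\hat\Sigma\preceq\Delta I$ and $\|\hat\Sigma-I\|_F\le2\Delta$. Evaluating $M_T\succeq I/\Delta$ at the vector $(-\langle\hat\mu,v\rangle,v)$ gives $\hat\Sigma\succeq I/\Delta$.

**Case (c).** The matrix $\hat\Sigma=M_T/2$ is $\Delta$-close to $\Sigma_*$, and it remains to find the mean. For each listed $\hat\Sigma$, partition the original points recursively as follows, dropping sets of size below $0.9\alpha n$. Let $\mu_U$ be the mean of the current set $U$. If some $v$ has
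$$\sum_{i\in U}\langle y_i-\mu_U,v\rangle^2>2\varepsilon^{-2}n\Delta\,v^\top\hat\Sigma v,\qquad\text{where }\varepsilon=10^{-5}\alpha,$$
split $U$ by Algorithm 4.1 with $f_i=\langle y_i,v\rangle$. Otherwise output $(\mu_U,\hat\Sigma)$. This produces at most $2/\alpha$ pairs for each $\hat\Sigma$.

For the accurate $\hat\Sigma$, (7.1) gives
$$\sum_{i\in G}\langle y_i-\mu_*,v\rangle^2\le2n\,v^\top\Sigma_*v\le2n\Delta\,v^\top\hat\Sigma v .$$
So Lemma 4.2 applies to every split, with $m=\langle\mu_*,v\rangle$. As in Section 6, with probability at least $0.999$ some final set has $|G\cap U|\ge0.9\alpha n$. By (3.1), its mean satisfies $\langle\mu_U-\mu_*,v\rangle^2\le O(\Delta^2/\alpha^3)\,v^\top\Sigma_*v$ for all $v$. ∎

*Proof of Theorem 1.3.* Gaussians satisfy (1.1) with constant $2$. By Lemma A.1, they satisfy (b) with $s,\kappa=O(\alpha^{-4})$. So Theorem 1.5 gives $\Delta=O(\alpha^{-39})$.

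For the total variation bound, note that the two Gaussians have the same support. Normalize so that $\mu_*=0$ and $\Sigma_*=I$, and let $\lambda_j$ be the eigenvalues of $\hat\Sigma$. Since $\lambda-1-\ln\lambda\le(\lambda-1)^2/\lambda$,
$$\mathrm{KL}\big(\mathcal N(\hat\mu,\hat\Sigma)\,\|\,\mathcal N(0,I)\big)=\tfrac12\|\hat\mu\|^2+\tfrac12\sum_j(\lambda_j-1-\ln\lambda_j)\le\Delta^3 .$$
The Bretagnolle–Huber inequality $d_{\mathsf{TV}}\le1-\frac12e^{-\mathrm{KL}}$ [BH79] completes the proof. ∎

## 8 Reducing the List Size

Theorem 1.7 follows by applying the next lemma to the output of Algorithm 6.2 in Section 7.2.

**Lemma 8.1.** In time polynomial in the sizes of the input and the list, one can select at most $5/\alpha$ of the listed sets with the following property. Whenever the conclusion of Theorem 6.1 holds, some selected $T$ has $M_T$ that is $\mathrm{poly}(\kappa/\alpha)$-close to $M$.

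*Proof.* Say that $T'$ is *thinner* than $T$ if $\eta M_T\not\preceq KM_{T'}$. For each listed $T$, use linear programming to look for $u_T\in[0,1]^n$, supported on $T$, with
$$\sum_iu_T(i)=0.95\alpha n,\qquad\sum_{i\in T'}u_T(i)\le0.7\alpha^2n\quad\text{for all listed }T'\text{ thinner than }T .$$
Among the sets for which $u_T$ exists, select a maximal family with pairwise inner products $\langle u_T,u_{T'}\rangle\le0.7\alpha^2n$. If it has $k$ members, then
$$(0.95\alpha k)^2n\le\Big\|\sum_Tu_T\Big\|^2\le k\alpha n+0.7k^2\alpha^2n,$$
so $k\le5/\alpha$.

Let $T_*$ be the live set satisfying (6.1). If $T'$ is thinner than $T_*$, then $M\not\preceq KM_{T'}$, so $|G\cap T'|<0.7\alpha^2n$ by Lemma 3.4. Hence a scaled indicator of $G\cap T_*$ solves the linear program for $T_*$.

If $T_*$ is selected, we are done. Otherwise some selected $T$ has $\langle u_T,u_{T_*}\rangle>0.7\alpha^2n$. Then neither set is thinner than the other, and $|T\cap T_*|>0.7\alpha^2n$. In the isotropic coordinates of $T_*$, this gives $(\eta/K)I\preceq M_T\preceq(K/\eta)I$. Both sets are tame, so (3.1) gives
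$$0.7\alpha^2\|M_T-I\|_F^2\le2R+2R(K/\eta)^2 .$$
Combining these bounds with (6.1) proves the lemma. ∎

## A Deferred Proofs

Certificates for centered Gaussians are due to [KKK19, RY20]. We prove the shifted version that we need.

**Lemma A.1.** Let $x$ be Gaussian, let $0<\delta\le1/20$, and let $s\ge120/\delta^2$ be even. Then $\tilde x=(1,x)$ is $(s,\delta^{-2},10\delta)$-anti-concentrated.

Taking $\delta=\alpha^2/20$ gives hypothesis (b).

*Proof.* Let $p$ be the Taylor polynomial of degree $s-2$ of $\operatorname{sinc}u=\sin(u)/u$. It is even, and $|p(u)-\operatorname{sinc}u|\le|u|^s/s!$. Put
$$q(\tilde x,v)=z^{s/2}\,p\big(\langle\tilde x,v\rangle/(\delta\sqrt z)\big),$$
which is a polynomial of the required degrees.

For $|u|\le1$ we have $p(u)\ge1-u^2/6$. Hence $p(u)^2+u^2\ge1$ for all real $u$. Fact 3.1, applied to $\langle\tilde x,v\rangle^2$ and $z$, gives the first inequality of Definition 1.4.

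Next, $\langle\tilde x,v\rangle\sim\mathcal N(m,\sigma^2)$, where $m^2$ and $\sigma^2$ are sums of squares in $v$ and $z=m^2+\sigma^2$. The polynomial $10\delta z^s-\mathbb Eq^2$ is a binary form in $m^2$ and $\sigma^2$. By Fact 3.1, it suffices to show that $\mathbb E\,p(\zeta/\delta)^2\le10\delta$ whenever $\zeta\sim\mathcal N(m,\sigma^2)$ and $m^2+\sigma^2=1$.

On $[-\frac12,\frac12]$, the density of $\zeta$ is at most $1$. This is clear if $\sigma\ge\frac12$. Otherwise the interval lies at distance more than $\frac13$ from $m$, and a normal density at distance $\rho$ from its mean is at most $1/(4\rho)$. Therefore
$$\mathbb E\operatorname{sinc}^2(\zeta/\delta)\le\pi\delta+4\delta^2\le4\delta .$$
Also $(\mathbb E\zeta^{2s})^{1/2s}\le|m|+\sigma\sqrt{2s}\le2\sqrt s$. So the Taylor remainder has $L^2$ norm at most $(2e/(\delta\sqrt s))^s\le2^{-s}$. Thus $\mathbb E\,p(\zeta/\delta)^2\le8\delta+2\cdot4^{-s}\le10\delta$. ∎

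## B Bit Complexity Analysis

We take $\alpha$ and $\kappa$ to be rational.

**Running the algorithm on rational input.** Isotropic coordinates are only a notational device. In rational coordinates on the span of $T$, replace $\|v\|^2$, $\operatorname{tr}Q$ and $\|Q\|_F^2$ by $v^\top M_Tv$, $\langle Q,M_T\rangle$ and $\operatorname{tr}(QM_TQM_T)$. Gaussian elimination then decides tameness and finds a rational violating $Q$. Each random choice has finitely many relevant outcomes, with rational probabilities, and can be sampled with negligible error. Every call works from the original points, so bit lengths do not accumulate.

For Algorithm 5.2 we use the following form of the ellipsoid method [GLS88]. Suppose a convex body has a polynomial time separation oracle, and an inscribed and an enclosing ball are known. Then one can compute a rational point *of the body* that minimizes a convex quadratic to additive error $\xi$. The time is polynomial in the input length, including the two radii, and in $\log(1/\xi)$.

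The constraints bound all pseudo-moments, which gives the enclosing ball. For the inscribed ball, take the true distribution in which $v$ is uniform on the isotropic unit sphere and $w$ is independent and uniform on $[0,\eta]^T$. Its moments are rational and computable by Wick's formula. All inequality constraints hold strictly on its support. So its moment and localizing matrices, taken modulo $v^\top M_Tv=1$, are positive definite rational matrices of polynomial bit length. Their least eigenvalues are at least $2^{-\mathrm{poly}}$, which gives the ball within the affine space cut out by the equality constraints.

We thus obtain an exactly feasible pseudo-expectation whose objective value is within $\alpha^4n/100$ of the minimum. Its vector $u$ is within $0.1\alpha^2\sqrt n$ of the optimal one, so $\tilde{\mathbb E}a\ge0.8\alpha^2$, as Section 5 requires. No bound on the bit length of the certificates is needed.

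**Rounded samples.** Suppose that $\mu_*$ and $\Sigma_*$ have $B$-bit rational entries, and that each inlier is given to within distance $2^{-b}$. By Cramer's rule, there is $H=2^{\mathrm{poly}(Bd)}$ with two properties:

- The affine space $W=\mu_*+\operatorname{range}\Sigma_*$ is defined by equations $\langle a,(1,x)\rangle=0$, with integer vectors $a$ of norm at most $H$.
- The nonzero eigenvalues of $\Sigma_*$ are at least $1/H$.

Rounding may move inliers off $W$. We move them back by preprocessing each input point $y$ separately. Like [IK22], we use lattice basis reduction [LLL82]. For a rational lattice of rank $k$, it finds in polynomial time a basis with $\|b_j\|\le2^{k/2}\|b_r^*\|$ for all $j\le r$, where the $b_r^*$ are the Gram–Schmidt vectors.

Apply it to the lattice $\{(a,2^b\langle a,(1,y)\rangle):a\in\mathbb Z^{d+1}\}$. Let $r$ be the last index with $\|b_r^*\|\le2H$, or $0$ if there is none. Then $b_1,\dots,b_r$ have length $2^{\mathrm{poly}(Bd)}$, and their span contains every lattice vector of length at most $2H$. Let $A$ be the integer matrix whose rows are their $a$-parts. Replace $y$ by the nearest $y'$ with $A(1,y')=0$, if there is one.

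Suppose $y$ is a rounded inlier with true value $x$. The equations of $W$ give lattice vectors of length at most $2H$, so every solution $y'$ lies in $W$. Moreover, $\|A(1,y)\|\le2^{\mathrm{poly}(Bd)-b}$.

Deleting the first column of $A$ leaves a matrix $A'$ of full row rank. Otherwise some integer combination of the rows of $A$, with $\mathrm{poly}(Bd)$-bit coefficients, would equal $(k,0)$ for a nonzero integer $k$. This would force $|k|\le2^{\mathrm{poly}(Bd)-b}<1$ for large $b$. Hence $A'A'^\top$ is a nonsingular integer matrix, with least eigenvalue at least $2^{-\mathrm{poly}(Bd)}$. It follows that $y'$ exists, and that
$$(y'-x)(y'-x)^\top\preceq\xi^2\Sigma_*,\qquad\xi=2^{\mathrm{poly}(Bd)-b}.$$

Each derived inlier $\tilde x$ therefore changes to $\tilde y=\tilde x+e$, with $ee^\top\preceq2\xi^2M$. The proof of Lemma 7.2 gave (G1) with constant $1.03$, (G2) with $7\kappa$, and (G3) with $\kappa$ and $0.55\beta^2$. This slack absorbs the change.

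- In coordinates where $M=I$, the root mean squares in (G1) and (G2) change by $O(\xi)\|v\|$ and $O(\xi\sqrt d)\|Q\|_F$, respectively. The linear bound used for the mean in case (c) is handled like (G1).
- For (G3), substitute $\langle\tilde x,v\rangle^2\le_{\rm sos}2\langle\tilde y,v\rangle^2+4\xi^2z$ and divide by $1-4\kappa\xi^2$.

So the set remains $(\beta,s,10\kappa)$-good when $b=\mathrm{poly}(Bd)+O(\log\kappa)$, and all our theorems hold for rounded samples. In particular, the accurate estimate has exactly the same range as $\Sigma_*$. If $\Sigma_*\succeq2^{-B}I$, the preprocessing can be skipped, and the parameters need not be rational.
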